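# The joint law of the faces of random colored complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the faces of a uniform bipartite $(D+1)$-edge-colored graph with $2p$ vertices. Up to parity, the lists of face lengths of the $\binom{D+1}{2}$ pairs of colors are asymptotically independent in total variation if and only if $D=o(p^{2/3})$. We give an asymptotic equivalent of the distance to independence for every $D=D(p)$. We also prove a Central Limit Theorem for the Gurau degree, for all $D(p)$ in the uniform model, and for fixed $D$ in the quartic and uniform-uncolored models.

## 1. Introduction

Bipartite graphs with a proper $(D+1)$-coloring of their edges encode orientable $D$-dimensional complexes, and they are the Feynman graphs of colored tensor models [GR12]. Their bicolored cycles, or **faces**, are dual to the simplices of codimension 2, which carry the curvature. The total number of faces determines the **Gurau degree**.

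Carrance [Car19] studied the uniform graph $U_p^D$ with $2p$ vertices. For fixed $D$, she proved that the number of faces of *one* regular embedding is asymptotically normal. She also proved that this number is within total variation distance $O((\ln p)^D/p^{D-1})$ of a parity-conditioned sum of independent variables. An embedding sees only $D+1$ of the $\binom{D+1}{2}$ pairs of colors, and for the degree itself [Car19] gives the mean and variance. For $D\ge3$, we know of no earlier determination of the limit law of the degree, or of the joint law of all the faces.

The method of [Car19] comes from random surfaces [Gam06, CP16]; see [BCP19] for later results in dimension 2. It applies to an embedding because the relevant pairs of colors form a cycle, so that their joint law is a single sum over characters. This is no longer the case when all pairs are considered.

Our problem can also be related to Wishart matrices. The scalar products of $N$ Gaussian vectors of $\mathbb R^d$ are asymptotically independent exactly when $N^3=o(d)$ [BDER16, JL15], and the critical window is described in [RR19]. Recent results for geometric kernels include [MWX26, MW26]. We find the same transition, with the same profile, for $N=D+1$ and $d=(p-1)^2$. Two ideas come from this literature. One is the signed triangle statistic of [BDER16]. The other is to bound a relative entropy by adding one point at a time, conditionally on the previous ones [BG18, LR23], as was done on groups in [BB25]. Here we need this bound with its exact constant, for an unbounded kernel.

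Section 2 treats the uniform model. It contains our main result (Theorem 2.1), the Central Limit Theorem for the degree, and the exact asymptotics of the distance bounded in [Car19]. Section 3 obtains the limit law of the degree in the other models of [Car19].

We write $\|\cdot\|$ for total variation (half the $\ell^1$ norm), $\mathrm{KL}$ for relative entropy, and $H_n=\sum_{j\le n}1/j$. The variable $\mathcal N$ is standard normal, with distribution function $\Phi$. A quantity is **negligible** if it is $O(p^{-A})$ for every $A$, uniformly in the other parameters. Throughout, $p$ is large.

### Colored graphs and Gurau degree

A labelled bipartite $(D+1)$-colored graph with $2p$ vertices is a tuple $(\alpha_0,\dots,\alpha_D)\in\mathfrak S_p^{D+1}$, where color $i$ joins the negative vertex $v$ to the positive vertex $\alpha_i(v)$. Faces of colors $\{i,j\}$ and length $2\ell$ correspond to $\ell$-cycles of $\alpha_i\alpha_j^{-1}$. If $\mathcal O$ denotes the number of cycles, the number of faces is $b_2=\sum_{i<j}\mathcal O(\alpha_i\alpha_j^{-1})$.

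Each cyclic order of the colors defines a **regular embedding**, whose regions are the faces with two consecutive colors. The degree $\omega$ is half the sum of the genera over all cyclic orders. For a connected graph [GR12],
$$\omega=\frac{(D-1)!}{2}\left(\binom D2p+D-b_2\right).\tag{1.1}$$

### Permutations

For $g\in\mathfrak S_p$, let $\varepsilon(g)$ be its sign, $z(g)$ the order of its centralizer, and $x(g)$ its number of fixed points minus one. We apply these notations to cycle types as well. If $g$ has $m_j$ cycles of length $j$, then $z(g)=\prod_j j^{m_j}m_j!\le p^{\mathcal O(g)}$.

Let $\sigma$ be uniform on $\mathfrak S_p$. Its cycle type has law $\nu=1/z$, and [ABT03]
$$\mathbb E\,t^{\mathcal O(\sigma)}=\Pi_p(t):=\prod_{j=1}^p\frac{t+j-1}{j}.\tag{1.2}$$
Thus $\mathcal O(\sigma)$ is a sum of independent Bernoulli variables, with mean $H_p$ and variance $\ln p+O(1)$, and $\mathbb E\,2^{\mathcal O(\sigma)}=p+1$.

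Let $\xi$ be a Poisson variable of parameter 1, minus one. Any $r\le p-2$ given points are fixed by $\sigma$ with probability $(p-r)!/p!$, even if the sign is prescribed. Hence
$$\mathbb E[x(\sigma)^r\mid\varepsilon(\sigma)]=\mathbb E\,\xi^r\qquad(r\le p-2).\tag{1.3}$$

The irreducible characters $\chi^\lambda$, of dimensions $f_\lambda$, satisfy
$$\sum_\lambda\chi^\lambda(g)\chi^\lambda(h)=z(g)\mathbf 1_{\{g\sim h\}},\qquad \mathbb E[\chi^\lambda(g\sigma)\chi^\mu(h\sigma)]=\mathbf 1_{\{\lambda=\mu\}}\frac{\chi^\lambda(gh^{-1})}{f_\lambda},\tag{1.4}$$
where $\sim$ is conjugacy. Transposing $\lambda$ multiplies $\chi^\lambda$ by $\varepsilon$. There are at most $e^{3\sqrt p}$ partitions of $p$. Finally $\chi^{(p-1,1)}=x$, so that
$$\mathbb E[x(g\sigma)x(h\sigma)]=\theta\,x(gh^{-1}),\qquad\theta:=\frac1{p-1}.\tag{1.5}$$

## 2. Uniform model

In $U_p^D$, the $\alpha_i$ are independent and uniform. We allow $D=D(p)\ge2$ to be arbitrary. Let $\Lambda_{ij}$ be the cycle type of $\alpha_i\alpha_j^{-1}$, and let $P$ be the law of $\Lambda=(\Lambda_{ij})_{i<j}$.

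We compare $P$ with the law $Q$ of independent types of law $\nu$, conditioned on the necessary relations $\varepsilon(\Lambda_{ij})\varepsilon(\Lambda_{jk})\varepsilon(\Lambda_{ik})=1$. Equivalently, under $Q$ we draw independent uniform signs $e_0,\dots,e_D$, and then independent $\Lambda_{ij}$, of law $\nu$ conditioned on the sign $e_ie_j$. Set
$$M=\binom{D+1}{3},\qquad s=\theta\sqrt M,\qquad T_D=\sum_{0\le i<j<k\le D}\xi_{ij}\xi_{jk}\xi_{ik},$$
where the $\xi_{ij}$ are independent copies of $\xi$. Our main result is the following.

**Theorem 2.1.** *Let $p\to\infty$.*

*(i) If $D$ is fixed, then $\|P-Q\|\sim\kappa_D/p$, where $\kappa_D=\frac12\mathbb E|T_D|>0$. For instance, $\kappa_2=4/e^3$.*

*(ii) If $D\to\infty$, at any speed, then $\|P-Q\|\sim2\Phi(s/2)-1$.*

*In particular, $\|P-Q\|$ is of order $\min(1,D^{3/2}/p)$, and it tends to $0$ if and only if $D=o(p^{2/3})$. If $D^3/p^2\to c\in[0,\infty]$, it tends to $2\Phi(\sqrt{c/24})-1$.*

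The degree remains Gaussian on both sides of this transition.

**Theorem 2.2.** *For any $D=D(p)\ge2$,*
$$\frac{b_2(U_p^D)-\binom{D+1}2H_p}{\sqrt{\binom{D+1}2\ln p}}\xrightarrow{(d)}\mathcal N.$$
*The same holds for $\omega(U_p^D)$, with the centering and scaling given by (1.1).*

The main ingredient of Theorem 2.1 is an entropy bound with the right constant.

**Proposition 2.3.** *Uniformly in $2\le D\le p^{7/10}$, we have $\mathrm{KL}(P\|Q)\le(1+o(1))\,s^2/2$.*

We first prove this proposition. We then show that a single statistic, built from the fixed points, accounts for all of this entropy, which yields Theorem 2.1.

*Remark.* A direct Plancherel bound on $P-Q$ cannot work for fixed $D\ge4$. The event that all the $\alpha_i$ coincide already contributes a quantity of order $(p!)^{D(D-3)/2}$ to $\sum P^2/Q$.

### 2.1. Characters

Let $d(\lambda)=p-\max(\lambda_1,\lambda_1')$. Estimates of the following kind are classical [LS04, Gam06, LaS08]. We include a proof of the form we need.

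**Lemma 2.4.** *We have $\sum_{d(\lambda)\ge2}f_\lambda^{-2}=O(p^{-4})$. Moreover, if $\mathcal O(g)\le p^{4/5}$, then*
$$\sum_{d(\lambda)\ge1}\frac{|\chi^\lambda(g)|}{f_\lambda}\le\frac{17\,\mathcal O(g)}{p}.$$

*Proof.* By transposition, we may assume $\lambda_1\ge\lambda_1'$ when estimating a term. For a shape $(a,\mu)$ with $|\mu|=d\le a$,
$$f_{(a,\mu)}\ge\binom ad f_\mu.\tag{2.1}$$
Indeed, we may put $1,\dots,d$ at the start of the first row, and choose any $d$ of the other $a$ entries to fill $\mu$. Let $d_0=\lfloor p^{9/10}\rfloor$ and $c=\mathcal O(g)$.

Suppose first that $d(\lambda)>d_0$. If $\lambda_1\ge2d_0$, then $\lambda$ contains a shape $(\lambda_1,\mu)$ with $|\mu|=d_0$, so $f_\lambda\ge2^{d_0}$ by (2.1). Otherwise all hook lengths are at most $4d_0$, and $f_\lambda\ge p!/(4d_0)^p\ge2^{d_0}$ again. Since $|\chi^\lambda(g)|\le z(g)^{1/2}\le p^{c/2}$, these partitions make a negligible contribution to both sums.

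For $1\le d\le d_0$, there are at most $2^d$ partitions with $d(\lambda)=d$. By (2.1), their contribution to the first sum is at most $\prod_{i\le d}(8i^2/p^2)$. Summing over $d\ge2$ gives $O(p^{-4})$.

Now write $\lambda=(p-d,\mu)$. Expanding the Jacobi–Trudi determinant along its first row gives $s_\lambda=\sum_{j\ge0}(-1)^jh_{p-d+j}\,s_{\mu/(1^j)}$. In terms of characters,
$$\chi^\lambda(g)=\sum_{j\ge0}(-1)^j\sum_{\substack{g(S)=S\\|S|=d-j}}\chi^{\mu/(1^j)}(g|_S).$$
Each skew character has dimension at most $f_\mu$. An invariant set of size at most $d$ is a union of at most $d$ cycles, so there are at most $\binom{c+d}{d}$ such sets. By (2.1), the partitions with $d(\lambda)=d$ contribute to the second sum at most
$$2^d\,\frac{\binom{c+d}{d}}{\binom{p-d}{d}}\le\prod_{i=1}^d\frac{4(c+i)}{p}\le\frac{8c}{p}\,2^{1-d}.$$
We conclude by summing over $d$. ∎

### 2.2. Relative entropy

*Proof of Proposition 2.3.* **Step 1: adding one color.** Fix $1\le k\le D$. Let $\alpha=(\alpha_0,\dots,\alpha_{k-1})$ and $y=(\Lambda_{ik})_{i<k}$, and let $\mathbf P$ be the law of $(\alpha,y)$.

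Define $q_\alpha(y)=2^{k-1}\prod_i\nu(y_i)$ if $(\varepsilon(y_i))_i=\pm(\varepsilon(\alpha_i))_i$, and $q_\alpha(y)=0$ otherwise. Let $\mathbf Q$ be the law under which $\alpha$ is uniform and $y$ has conditional law $q_\alpha$.

The measure $q_\alpha$ depends only on the types $(\Lambda_{ij})_{i<j<k}$, and it is the conditional law of $y$ given these types under $Q$. The chain rule and the convexity of relative entropy therefore give
$$\mathrm{KL}(P\|Q)\le\sum_{k=1}^DI_k,\qquad I_k=\mathrm{KL}(\mathbf P\|\mathbf Q).$$
We have $I_1=0$. Put $\delta_k=\theta^2\binom k2$, so that $\sum_{k=2}^D\delta_k=s^2$. It suffices to prove that
$$I_k\le(1+o(1))\,\delta_k/2\qquad\text{uniformly in }2\le k\le p^{7/10}.\tag{2.2}$$
Since $\delta_k\ge\theta^2$, negligible quantities are $o(\delta_k)$.

With $\sigma$ an independent uniform permutation, the density $h=d\mathbf P/d\mathbf Q$ is
$$h(\alpha,y)=2^{1-k}\,\mathbb E_\sigma\prod_{i<k}z(y_i)\mathbf 1_{\{\alpha_i\sigma^{-1}\text{ has type }y_i\}}.$$
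Under both $\mathbf P$ and $\mathbf Q$, the $y_i$ are independent with law $\nu$. Let $\mathcal E=\{\sum_i\mathcal O(y_i)\le p^{3/4}\}$. By Markov's inequality,
$$\mathbf P(\mathcal E^c)=\mathbf Q(\mathcal E^c)\le(p+1)^k2^{-p^{3/4}},$$
which is negligible.

**Step 2: a truncated second moment.** The permutations $\beta_i=\alpha_i\alpha_k^{-1}$, for $i<k$, and $g=\alpha_k\sigma^{-1}$ are independent and uniform. We have
$$\mathbb E_{\mathbf Q}[h^2\mathbf 1_{\mathcal E}]=\mathbb E_{\mathbf P}[h\mathbf 1_{\mathcal E}]=2^{1-k}\,\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_{i<k}z(\beta_i)\mathbf 1_{\{\beta_i\sim\beta_ig\}}\Big].$$
On $\mathcal E$ the product is at most $p^{p^{3/4}}$, while
$$\mathbb P(\mathcal O(g)>p^{4/5})\le(p+1)2^{-p^{4/5}}.\tag{2.3}$$
So the event in (2.3) has a negligible contribution. On its complement, we drop $\mathbf 1_{\mathcal E}$ and integrate the $\beta_i$. By (1.4), each of them gives a factor
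$$\Psi(g)=\sum_\lambda\frac{\chi^\lambda(g)}{f_\lambda},$$
which vanishes when $g$ is odd. For even $g$, write $\Psi=2(1+w)$, so that $w=\frac12\sum_{d(\lambda)\ge1}\chi^\lambda/f_\lambda$. With $\mathbb E_+$ denoting the average over even $g$, we obtain
$$\mathbb E_{\mathbf Q}[h^2\mathbf 1_{\mathcal E}]\le\mathbb E_+\big[(1+w)^k\mathbf 1_{\{\mathcal O(g)\le p^{4/5}\}}\big]+o(\delta_k).$$

Orthogonality of characters and Lemma 2.4 give
$$\mathbb E_+w=0,\qquad\mathbb E_+w^2=\tfrac12\sum_\lambda f_\lambda^{-2}-1=\theta^2+O(p^{-4}).$$
We now use
$$(1+w)^k\le1+kw+\binom k2w^2+(k|w|)^3e^{k|w|}.$$
In the first three terms, removing the indicator has a negligible cost, by (2.3) and $|w|\le e^{3\sqrt p}$.

In the last term, Lemma 2.4 gives $k|w|\le9k\,\mathcal O(g)/p\le\mathcal O(g)/\ln p$. This term is therefore at most a constant times $(k\ln p/p)^3e^{2\mathcal O(g)/\ln p}$. By (1.2), its expectation is $O((k\ln p/p)^3)=o(\delta_k)$. Setting $u=h-1$, we have shown that
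$$\mathbb E_{\mathbf Q}[u^2\mathbf 1_{\mathcal E}]=\mathbb E_{\mathbf Q}[h^2\mathbf 1_{\mathcal E}]-\mathbf Q(\mathcal E)\le(1+o(1))\,\delta_k.\tag{2.4}$$

**Step 3: the leading term of $u$.** Let
$$U=\theta\sum_{i<j<k}x(\alpha_i\alpha_j^{-1})\,x(y_i)\,x(y_j),$$
where $k$ is still fixed. Under $\mathbf Q$, given $\alpha$ and the choice of the global sign, the $x(y_i)$ are independent, with moments given by (1.3). Hence $\mathbb E_{\mathbf Q}U=0$ and $\mathbb E_{\mathbf Q}U^2=\delta_k$.

In the expansion of $\mathbb E_{\mathbf Q}U^4$, a nonzero term uses each of its indices at least twice, so it has at most four distinct indices. By Hölder's inequality, $\mathbb E_{\mathbf Q}U^4=O(\theta^4k^4)=O(\delta_k^2)$.

On the other hand, (1.5) gives $\mathbb E_{\mathbf P}U=\delta_k$, and so $\mathbb E_{\mathbf Q}[uU]=\delta_k$. The variable $U$ is bounded by a power of $p$, and $\mathbb E_{\mathbf Q}[|u|\mathbf 1_{\mathcal E^c}]\le2\mathbf Q(\mathcal E^c)$. Thus restricting to $\mathcal E$ changes $\mathbb E_{\mathbf Q}[uU]$ and $\mathbb E_{\mathbf Q}U^2$ negligibly. Expanding the square and using (2.4), we get
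$$\mathbb E_{\mathbf Q}[(u-U)^2\mathbf 1_{\mathcal E}]=o(\delta_k).\tag{2.5}$$

**Step 4: back to the entropy.** We have $I_k=\mathbb E_{\mathbf Q}\varphi(h)$, where $\varphi(h)=h\ln h-h+1$. Since $h\le(p!)^k$, the contribution of $\mathcal E^c$ is at most $\mathbf Q(\mathcal E^c)+k\ln(p!)\,\mathbf P(\mathcal E^c)$, which is negligible.

For $u\ge0$, we have $\varphi(1+u)\le u^2/2$. For $-1\le u\le0$, we have $\varphi(1+u)=\sum_{j\ge2}|u|^j/(j(j-1))\le(u^2+|u|^3)/2$. Since $|u|\le2\max(|U|,|u-U|)$, in both cases
$$\varphi(1+u)\le\tfrac12u^2+\tfrac12u^2\min(1,|u|)\le\tfrac12u^2+4|U|^3+4(u-U)^2.$$
We integrate over $\mathcal E$, using (2.4), (2.5) and $\mathbb E_{\mathbf Q}|U|^3=O(\delta_k^{3/2})=o(\delta_k)$. This proves (2.2). ∎

### 2.3. Total variation

Write $x_{ij}=x(\Lambda_{ij})$ and
$$\tau=M^{-1/2}\sum_{i<j<k}x_{ij}x_{jk}x_{ik}.$$

**Lemma 2.5.** *Uniformly in $D$,*
$$\mathbb E_Q\tau=0,\quad\mathbb E_Q\tau^2=1,\quad\mathbb E_Q\tau^4=O(1),\qquad\mathbb E_P\tau=s,\quad\mathrm{Var}_P\,\tau=O(1+D\theta^2).$$
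*Under $Q$, the variable $\tau$ converges in law to $T_D/\sqrt M$ if $D$ is fixed, and to $\mathcal N$ if $D\to\infty$.*

*Proof.* By (1.3), under $Q$ and given the signs, the $x_{ij}$ converge to independent copies of $\xi$. Moreover, $\mathbb E_Q\tau^r=M^{-r/2}\mathbb ET_D^r$ for $r\le p-2$.

Expand $\mathbb ET_D^r$ over $r$-tuples of triangles. In a nonzero term, every edge that is used is used at least twice. Every vertex used then lies in at least two of the triangles, so there are at most $3r/2$ vertices. Equality forces the tuple to consist of $r/2$ vertex-disjoint triangles, each taken twice, and such a term equals 1. Hence $M^{-r/2}\mathbb ET_D^r=\mathbb E\mathcal N^r+O_r(D^{-1/2})$. For $r=1,2$ the values are exactly 0 and 1. This proves the claims on $Q$.

Under $P$, each triangle has mean $\theta$ by (1.5), and bounded variance by Hölder's inequality. Two triangles sharing at most one vertex are independent, by translation invariance. For two triangles sharing exactly one edge, (1.5) shows that their product has mean $\theta^2\mathbb E\xi^4$. There are $O(MD)$ such pairs, which gives the variance bound. ∎

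*Proof of Theorem 2.1.* By passing to subsequences, we may assume that $D$ is constant or tends to infinity, and that $s\to s_\infty\in[0,\infty]$. If $s_\infty<\infty$, Proposition 2.3 applies and $\mathbb E_P\tau^2=O(1)$.

For a function $t$ of $\Lambda$, let $R=e^tQ/Z$, with $Z=\mathbb E_Qe^t$. Pinsker's inequality gives
$$2\|P-R\|^2\le\mathrm{KL}(P\|R)=\mathrm{KL}(P\|Q)-\mathbb E_Pt+\ln Z.\tag{2.6}$$

**Case $s_\infty=0$.** Let $B=\{|s\tau|>1\}$, so that $Q(B)=O(s^4)$. The right-hand side of (2.6) is nonnegative for every $t$. Taking $t=\mathbf 1_B\ln(1/s)$, we obtain
$$P(B)\ln(1/s)\le\mathrm{KL}(P\|Q)+Q(B)/s=O(s^2).$$
Thus $P(B)=o(s^2)$.

Now take $t=s\tau\mathbf 1_{B^c}$. By the Cauchy–Schwarz inequality, $\mathbb E_Pt=s^2+o(s^2)$. By the fourth moment bound,
$$\mathbb E_Qt=O(s^4),\qquad\mathbb E_Qt^2=s^2+O(s^4),\qquad\mathbb E_Q|t|^3=O(s^3).$$
As $|t|\le1$, it follows that $\ln Z=s^2/2+O(s^3)$. Proposition 2.3 and (2.6) then give $\|P-R\|=o(s)$. Since $e^t/Z-1=t+O(t^2+s^2)$, we conclude that
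$$\|P-Q\|=\frac s2\big(\mathbb E_Q|\tau|+o(1)\big).$$
By Lemma 2.5, $\mathbb E_Q|\tau|$ tends to $\mathbb E|T_D|/\sqrt M$ for fixed $D$, and to $\sqrt{2/\pi}$ if $D\to\infty$. This proves (i), where $\kappa_2$ comes from $\mathbb E|\xi|=2/e$. It also proves (ii) in this case, as $2\Phi(s/2)-1\sim s/\sqrt{2\pi}$.

**Case $0<s_\infty<\infty$.** Here $D\to\infty$. Let $[\,\cdot\,]_L$ be the projection onto $[-L,L]$, and take $t=s[\tau]_L$. Then
$$\mathbb E_Pt\ge s^2-s\,\mathbb E_P\tau^2/L,\qquad Z\to Z_L:=\mathbb Ee^{s_\infty[\mathcal N]_L}.$$
Therefore
$$\limsup_p\,2\|P-R\|^2\le-s_\infty^2/2+O(1/L)+\ln Z_L,$$
and this bound tends to 0 as $L\to\infty$. Meanwhile, $\|R-Q\|\to\frac12\mathbb E|e^{s_\infty[\mathcal N]_L}/Z_L-1|$. Letting $L\to\infty$, we obtain
$$\|P-Q\|\to\tfrac12\,\mathbb E\big|e^{s_\infty\mathcal N-s_\infty^2/2}-1\big|=2\Phi(s_\infty/2)-1.$$

**Case $s_\infty=\infty$.** Forgetting colors maps $P$ and $Q$ to the corresponding laws in a lower dimension, and cannot increase their distance. For any $L>0$, choose $D'\le D$ with $\theta\binom{D'+1}3^{1/2}\to L$. The previous case gives $\liminf\|P-Q\|\ge2\Phi(L/2)-1$, and we let $L\to\infty$. ∎

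### 2.4. Degree

**Corollary 2.6.** *Let $D$ be fixed.*

*(i) The variables $(\mathcal O(\Lambda_{ij})-H_p)/\sqrt{\ln p}$ converge jointly to independent standard normal variables. In particular, the genera of all the regular embeddings are jointly asymptotically Gaussian.*

*(ii) The ranked sequences $\Lambda_{ij}/p$ converge jointly to independent Poisson–Dirichlet sequences of parameter 1.*

*Proof.* By Theorem 2.1, we may work under $Q$ and condition on the signs. It remains to check that the classical limits for one uniform permutation [ABT03] hold when its sign is prescribed.

For (i), multiplying by a transposition exchanges the two signs and changes $\mathcal O$ by one. For (ii), reveal a fixed number of cycles in size-biased order. With probability tending to 1, at least two points remain. The sign is then still uniform, so the stick-breaking limit is unaffected. ∎

*Proof of Theorem 2.2.* For constant $D$, the result follows from Corollary 2.6. By passing to subsequences, it remains to treat $D\to\infty$.

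We use Hall's theorem [Hal84, Theorem 1]. Let $X_1,\dots,X_N$ be i.i.d., and let $K$ be a symmetric kernel, depending on $N$, with $\mathbb EK(a,X_1)=0$ for all $a$. Set $K_2(a,b)=\mathbb E[K(a,X_1)K(b,X_1)]$. If, as $N\to\infty$,
$$\mathbb EK_2(X_1,X_2)^2+N^{-1}\mathbb EK(X_1,X_2)^4=o\big((\mathbb EK(X_1,X_2)^2)^2\big),$$
then $\sum_{i<j}K(X_i,X_j)$, divided by its standard deviation, converges to $\mathcal N$.

Take $N=D+1$ and $K(a,b)=\mathcal O(ab^{-1})-H_p$, realizing each $\alpha_i$ as a function of a uniform variable on $[0,1]$. By (1.2), $\mathbb EK^2\sim\ln p$ and $\mathbb EK^4=O(\ln^2p)$.

Write $\mathcal O-H_p=\sum_{\lambda\ne(p)}a_\lambda\chi^\lambda$, so that $\sum a_\lambda^2\sim\ln p$. Multiplying by a transposition shows that $|a_{(1^p)}|\le1/2$. By (1.4) and Lemma 2.4,
$$\mathbb EK_2^2=\sum_{\lambda\ne(p)}\frac{a_\lambda^4}{f_\lambda^2}\le\frac1{16}+O\Big(\frac{\ln^2p}{p^2}\Big).$$
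So Hall's condition holds.

Finally, $U_p^D$ contains $U_p^2$ as a spanning subgraph, and the latter is connected with probability tending to 1 [Car19, §2.1]. Hence (1.1) transfers the result to $\omega$. ∎

### 2.5. A single regular embedding

One embedding is much closer to independence than the whole family of faces. Fix $D$, put $N=D+1$, and let $F$ be the number of faces of a given regular embedding. Let $F^*$ be a sum of $N$ independent copies of $\mathcal O(\sigma)$, conditioned on $Np-F^*$ being even. The next statement replaces the bound $O((\ln p)^D/p^{D-1})$ of [Car19, §2.2] by an equivalent.

**Proposition 2.7.** *With $\mathrm{He}_N$ the monic Hermite polynomial for the standard normal law,*
$$\|\mathrm{Law}(F)-\mathrm{Law}(F^*)\|\sim\frac{\mathbb E|\mathrm{He}_N(\mathcal N)|}{2\,p^{D-1}(N\ln p)^{N/2}}.$$

*Proof.* By Frobenius' formula, the $N$ cycle types $\mu_i$ seen by the embedding have density $\sum_\lambda f_\lambda^{1-D}\prod_i\chi^\lambda(\mu_i)$ with respect to $\nu^{\otimes N}$. By orthogonality and Lemma 2.4, this density equals
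$$\Big(1+\prod_i\varepsilon(\mu_i)\Big)\Big(1+\theta^{D-1}\prod_ix(\mu_i)\Big),$$
up to an error $O(p^{-2(D-1)})$ in $L^2$. Next,
$$\mathbb E[x(\sigma)t^{\mathcal O(\sigma)}]=t\,\Pi_{p-1}(t)-\Pi_p(t)=(1-1/p)(t-1)\Pi_{p-1}(t).$$
The distance is therefore
$$(1+o(1))\,\theta^{D-1}\sum_{\ell\equiv Np\ (2)}|a_\ell|+O(p^{-2(D-1)}),\qquad\text{where }\sum_\ell a_\ell t^\ell=(t-1)^N\Pi_{p-1}(t)^N.\tag{2.7}$$

Here $\Pi_{p-1}^N$ is the generating function of a sum $S$ of independent Bernoulli variables, with variance $v\sim N\ln p$. Put $u_\ell=(\ell-\mathbb ES)/\sqrt v$, and for $|y|\le\pi\sqrt v$,
$$A(y)=v^{N/2}\sum_\ell a_\ell e^{iyu_\ell}=\big(\sqrt v\,(e^{iy/\sqrt v}-1)\big)^N\,\mathbb Ee^{iy(S-\mathbb ES)/\sqrt v}.$$
Then $A(y)\to(iy)^Ne^{-y^2/2}$. For $|\eta|\le\pi$, a Bernoulli variable $B$ of variance $b$ satisfies
$$|\mathbb Ee^{i\eta B}|\le e^{-2b\eta^2/\pi^2},\qquad|\mathbb E(B-\mathbb EB)e^{i\eta B}|\le b|\eta|.$$
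Hence $|A|+|A'|=O\big((1+|y|)^{N+1}e^{-y^2/\pi^2}\big)$.

Fourier inversion gives, uniformly in $\ell$,
$$v^{(N+1)/2}a_\ell=\mathrm{He}_N(u_\ell)\Phi'(u_\ell)+o(1).$$
Parseval's identity for $A'$ gives $v^N\sum_\ell u_\ell^2a_\ell^2=O(v^{-1/2})$. By the Cauchy–Schwarz inequality, $v^{N/2}\sum_{|u_\ell|>L}|a_\ell|=O(L^{-1/2})$. The sum in (2.7) is thus a Riemann sum with uniformly small tails, and it is equivalent to $\frac12v^{-N/2}\mathbb E|\mathrm{He}_N(\mathcal N)|$. ∎

## 3. Quartic and uniform-uncolored models

Fix $D\ge2$ and a connected bipartite $D$-colored graph $G$ with $2t\ge4$ vertices. The **uniform-uncolored** graph $G_p$ consists of $p$ copies of $G$, each with its colors permuted uniformly and independently, joined by a uniform matching of color 0. The **quartic model** is a special case with $t=2$.

For the quartic model, [Car19, §3.3] proves that the number of faces has variance $O((\ln p)^3)$. For general $G$, the behavior of the degree and of the genera is left open in [Car19, §4]. We settle it by a result that makes no assumption on the colors $1,\dots,D$.

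**Theorem 3.1.** *Let $a_1,\dots,a_D\in\mathfrak S_n$ be arbitrary, and let $\sigma$ be uniform on $\mathfrak S_n$. Put $\mathcal O_i=\mathcal O(\sigma a_i^{-1})$ and $W_{ij}=\#\{v:a_i(v)\ne a_j(v)\}$. Then, with an absolute constant,*
$$\mathrm{Cov}(\mathcal O_i,\mathcal O_j)=H_n-H_{W_{ij}}+O(1).$$
*If $n\to\infty$ and $(H_n-H_{W_{ij}})/\ln n\to\Sigma_{ij}$ for all $i,j$, then $((\mathcal O_i-H_n)/\sqrt{\ln n})_i$ converges to a centered Gaussian vector with covariance $\Sigma$.*

Since $\Sigma_{ii}=1$ and $\Sigma_{ij}\ge0$, passing to subsequences shows that $\sum_i\mathcal O_i$ is asymptotically normal for *every* sequence of choices of the $a_i$.

**Corollary 3.2.** *We have $\mathbb E\,b_2(G_p)=p\,b_2(G)+DH_{tp}$ and $\mathrm{Var}\,b_2(G_p)=D\ln p+O(1)$. Moreover,*
$$\frac{b_2(G_p)-p\,b_2(G)-DH_{tp}}{\sqrt{D\ln p}}\xrightarrow{(d)}\mathcal N.$$
*The Gurau degree of $G_p$, and the genus of any given regular embedding, are also asymptotically normal.*

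The proof is a multicolored version of the Feller coupling [ABT03], in the spirit of the explorations of [BCP19].

*Proof of Theorem 3.1.* We add the edges of color 0 one at a time. When $m$ negative and $m$ positive vertices are still unmatched, we join a uniform pair $(v,w)$ of them. Let $\mathcal F_m$ denote the information available before this step.

From an unmatched negative vertex $v'$, follow the path with alternating colors $i,0,i,\dots$, and let $\beta_i(v')$ be the unmatched positive vertex where it ends. The map $\beta_i$ is a bijection. The new edge closes a face of colors $\{0,i\}$ exactly when $\beta_i(v)=w$, and we denote by $\eta_{i,m}$ the indicator of this event. If no such face is closed, the image of $\beta_i^{-1}(w)$ becomes $\beta_i(v)$. The other images do not change.

Thus $\mathcal O_i-H_n=\sum_m(\eta_{i,m}-1/m)$ is a martingale sum, with $m$ decreasing. Fix $i,j$, and let $W_m$ be the number of points at which $\beta_i\ne\beta_j$, so that $W_n=W_{ij}$ and $W_0=0$. Then
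$$\langle\mathcal O_i,\mathcal O_j\rangle:=\sum_m\mathrm{Cov}(\eta_{i,m},\eta_{j,m}\mid\mathcal F_m)=\sum_{m=1}^n\frac{m-W_m-1}{m^2}.\tag{3.1}$$

Call a negative vertex *common* if $\beta_i$ and $\beta_j$ agree on it, and call its image common too. If $v$ or $w$ is common, the step deletes a common pair, up to renaming one vertex. In that case $W_{m-1}=W_m$.

With the remaining probability $W_m^2/m^2$, neither is common. Then $v$ disappears, common vertices stay common, and only the two distinct vertices $\beta_i^{-1}(w)$ and $\beta_j^{-1}(w)$ can become common. So $W_{m-1}=W_m-1-J$ with $J\in\{0,1,2\}$. We set $J=0$ in the first case.

For $\beta_i^{-1}(w)$ to become common, we need $\beta_i(v)=\beta_j(\beta_i^{-1}(w))$, which determines $v$ from $w$. The same holds with $i$ and $j$ exchanged. Hence $\mathbb E[J\mid\mathcal F_m]\le2W_m/m^2$.

Let $X_m=H_{W_m}-H_{W_{m-1}}$. It vanishes in the first case, and lies between $1/W_m$ and $(1+3J)/W_m$ in the second. Therefore
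$$\frac{W_m}{m^2}\le\mathbb E[X_m\mid\mathcal F_m]\le\frac{W_m+6}{m^2},\qquad\mathbb E[X_m^2\mid\mathcal F_m]\le\frac{49}{m^2}.$$
Since $\sum_mX_m=H_{W_{ij}}$, equation (3.1) becomes
$$\langle\mathcal O_i,\mathcal O_j\rangle=H_n-H_{W_{ij}}+\sum_m\big(X_m-\mathbb E[X_m\mid\mathcal F_m]\big)+O(1).$$
The martingale sum on the right is centered and has bounded variance. Taking expectations gives the covariance.

After division by $\ln n$, the brackets converge in probability to $\Sigma$, and the increments of the $\mathcal O_i$ are bounded by 1. The martingale Central Limit Theorem [HH80, Corollary 3.1], applied to linear combinations of the $\mathcal O_i$, concludes the proof. ∎

*Proof of Corollary 3.2.* Condition on the color permutations, and take $n=tp$. Then $b_2(G_p)=p\,b_2(G)+\sum_i\mathcal O_i$, and its conditional mean does not depend on the conditioning.

As $G$ is connected and $t\ge2$, some negative vertex of $G$ has two edges leading to distinct vertices. In each copy, these edges receive two prescribed colors $i\ne j$ with probability $1/(D(D-1))$. Outside an event of exponentially small probability, we thus have $W_{ij}\ge p/(2D^2)$ for all $i\ne j$. In that case $H_n-H_{W_{ij}}=O(1)$, and Theorem 3.1, with $\Sigma$ the identity, gives the claims on $b_2$. The graph $G_p$ is connected with probability tending to 1 [Car19, §4.1], so (1.1), with $tp$ in place of $p$, gives the claim on the degree.

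The number of faces of a given embedding is $\mathcal O_i+\mathcal O_j$, for some $i\neq j$, plus a sum of $p$ bounded i.i.d. variables counting the faces inside the copies of $G$. If these variables are not constant, their sum dominates the fluctuations, and the classical Central Limit Theorem applies. Otherwise Theorem 3.1 applies. ∎

## 4. Conclusion

In the uniform model, the dependence between faces of different colors is carried, to first order and beyond parity, by the faces of length 2, through the statistic $\tau$. This determines the distance to independence in every dimension, and places the transition at $D\asymp p^{2/3}$. The Gurau degree is asymptotically Gaussian in all the models of [Car19].

For the models of Section 3, we have only treated the numbers of faces. We have not proved that the exact lengths of their long faces are asymptotically independent in total variation. The argument of Section 2 does not apply there, since it averages over all the colors.
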